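\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{claim*}{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\SO}{\mathrm{SO}}

\title{On high order symmetries of manifolds with no circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed smooth $4$-manifold on which every cyclic group of odd order acts freely and smoothly, but on which the circle does not act, even continuously. This answers a question of W.~Chen. We also give a homology $4$-sphere, and a simply connected spin manifold with nonzero $\hat A$-genus, that carry smooth actions of all these groups and no smooth circle action.
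\end{abstract}
\maketitle

\section{Introduction}

Hurwitz's theorem bounds the order of a finite group acting on a closed oriented surface of genus at least two. The sphere and the torus carry circle actions, so a closed oriented surface with symmetries of arbitrarily high order always has a circle action. Kojima \cite{Kojima} proved the same for closed orientable $3$-manifolds, assuming the geometrization conjecture, which is now a theorem. In \cite{Chen}, Chen asked about the next dimension.

\begin{problem}[Chen]\label{chen}
Let $X$ be a closed smooth $4$-manifold with no nontrivial smooth circle action. Is there a constant $C$ such that $X$ has no nontrivial smooth action of $\bZ/p$ for primes $p>C$?
\end{problem}

Chen obtained such bounds for holomorphic and for symplectic actions, and studied in \cite{Chen2} what a general bound could depend on. Counterexamples are known in high dimensions. If $\Sigma$ is an exotic sphere, then $T^d\#\Sigma$ has no smooth circle action \cite{AB}, although it is a cyclic cover of itself in infinitely many degrees. The aspherical manifolds of Cappell, Weinberger and Yan \cite{CWY} have cyclic symmetries of arbitrarily high order and no continuous circle action; see \cite[Theorem 1.11]{Mundet} and the survey \cite{Survey}. In dimension four, Edmonds \cite{Edmonds} constructed locally linear actions of $\bZ/p$, for every prime $p>3$, on every closed simply connected manifold. However, these are topological actions, and they do not decide Problem \ref{chen}.

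The proof of Lemma \ref{euler} resembles an argument in the work of Mann and Nariman \cite{MN} on extending group actions from a torus to a bounding $3$-manifold. They use elements of arbitrarily high order as a substitute for a circle. Such elements keep all powers of an Euler class nonzero, and this conflicts with a finite dimensionality property that forces those powers to vanish. An element of order $n$ only sees the Euler class modulo $n$. We give a manifold on which a similar conflict between the Euler class and dimension occurs only modulo $2$. It then rules out the circle, but not the elements of odd order.

\subsection*{Results}
The answer to Problem \ref{chen} is negative.

\begin{thm}\label{free}
There is a closed oriented smooth $4$-manifold $X$ such that
\begin{enumerate}
\item the group of all roots of unity of odd order acts freely and smoothly on $X$;
\item no closed topological manifold homotopy equivalent to $X$ has a nontrivial continuous circle action.
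\end{enumerate}
\end{thm}

One may take $X$ to be the mapping torus of the twist about the separating sphere in $\Sigma(2,3,7)\#\Sigma(2,3,7)$. A free action of high order requires vanishing Euler characteristic, but the failure of Chen's bound does not.

\begin{thm}\label{sphere}
There is a smooth integral homology $4$-sphere with an effective smooth action of $\bZ/n$ for every odd $n$, and with no nontrivial smooth circle action.
\end{thm}

The use of a mapping class of order two to produce symmetries of odd order goes back to the examples of \cite{CWY}. The essential nature of sphere twists is due to Hendriks \cite{Hendriks}, and their realization by diffeomorphisms of finite order was studied by L.~Chen and Tshishiku \cite{CT}. The surgery that we use for Theorem \ref{sphere} is the spinning construction studied by Plotnick \cite{Plotnick}. Our proofs do not depend on these works.

The manifolds above have infinite fundamental group. In higher dimensions the same mechanism works without it. Atiyah and Hirzebruch \cite{AH} proved that a closed connected spin manifold with a nontrivial smooth circle action has $\hat A=0$. We show that actions of arbitrarily large prime order do not suffice for this conclusion.

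\begin{thm}\label{spin}
There is a closed simply connected spin $20$-manifold $M$ with $\hat A(M)\neq0$ and with an effective smooth action of $\bZ/n\times\bZ/n$ for every odd $n$. It has no nontrivial smooth circle action.
\end{thm}

The principle that actions of large order are insensitive to changes at small primes underlies the work of L\"offler and Raussen \cite{LR} and of Cappell and Weinberger \cite{CW}. Here it takes an elementary form: a bundle which is $2$-torsion descends to the quotient of its base by a group of odd order.

\section{Finite order diffeomorphisms of $4$-manifolds}

In this section we construct the two $4$-manifolds and their symmetries, and prove Theorem \ref{sphere}.

Fix closed oriented aspherical $3$-manifolds $N_1$ and $N_2$ with the integral homology of $S^3$, for example two copies of the Brieskorn sphere $\Sigma(2,3,7)$. The group
\[ F=\pi_1(N_1)*\pi_1(N_2) \]
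is perfect and torsion free, and has trivial center. Let $N_i^\circ$ be the complement of the interior of a ball $D_i\subset N_i$. Identify both boundaries with the unit sphere $S^2$, so that gluing by the identity gives the oriented connected sum $N_1\#N_2$.

For a unit complex number $z\in S^1$, let $R(z)\in\SO(3)$ be the rotation through $\arg z$ about a fixed axis. Define a diffeomorphism $\gamma_k$ of $S^2\times S^1$ and a manifold $X_k$ by
\[ \gamma_k(x,z)=(R(z^k)x,\,z),\qquad X_k=(N_1^\circ\times S^1)\cup_{\gamma_k}(N_2^\circ\times S^1). \]
The second coordinate gives a fiber bundle $\theta\colon X_k\to S^1$. Choose a ball $D_0$ in the interior of $N_1^\circ$. Let $Y_k$ be obtained from $X_k$ by replacing $D_0\times S^1$ with $\partial D_0\times D^2$, glued by the identity of $\partial D_0\times S^1$.

Put $X=X_1$ and $Y=Y_1$. By van Kampen's theorem, $\pi_1(X)=F\times\bZ$ and $\pi_1(Y)=F$. Since $H_1(Y;\bZ)=0$ and $\chi(Y)=\chi(X)+2=2$, Poincar\'e duality shows that $Y$ is an integral homology sphere.

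\begin{prop}\label{actions}
The group of roots of unity of odd order acts freely and smoothly on $X$. For every odd $n$, the group $\bZ/n$ acts effectively and smoothly on $Y$.
\end{prop}

\begin{proof}
Let $n$ be odd. An $n$-th root of unity $\zeta$ acts on each $N_i^\circ\times S^1$ by $(x,z)\mapsto(x,\zeta z)$, and this commutes with $\gamma_n$. We get a free smooth action of $\bZ/n$ on $X_n$. It extends by rotation of $D^2$ to an action on $Y_n$.

Since $\pi_1(\SO(3))=\bZ/2$, the loops $R(z^n)$ and $R(z)$ are homotopic. Thus $\gamma_n$ and $\gamma_1$ are isotopic through diffeomorphisms preserving the coordinate $z$. This gives a diffeomorphism $X_n\cong X$ which preserves $\theta$ and is the identity outside a collar of $S^2\times S^1$. In particular $Y_n\cong Y$, which proves the second assertion.

The map $(x,z)\mapsto(x,z^n)$ identifies the quotient of $X_n$ with $X$. So we have an $n$-fold smooth covering $c_n\colon X\to X$ with $\theta\circ c_n=\theta^n$. The composite $c_{2j+1}\circ\dots\circ c_5\circ c_3$ has degree $m_j=3\cdot5\cdots(2j+1)$ and pulls $\theta$ back to $\theta^{m_j}$. It therefore corresponds to the subgroup $F\times m_j\bZ$, and its deck group is cyclic of order $m_j$. These deck groups form an increasing sequence of subgroups of $\Diff(X)$. Their union acts freely and is isomorphic to the group of roots of unity of odd order.
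\end{proof}

To detect the twist $\gamma_1$ we use a classical invariant; see for instance \cite{KMT}. Let $Z$ be a closed $4$-manifold with a spin structure, and let $\phi\colon Z\to S^3$ be a map. After making $\phi$ smooth, the preimage of a regular value is a union of circles with framed normal bundle, so it inherits a spin structure. Its bordism class
\[ \kappa(\phi)\in\Omega_1^{\mathrm{spin}}=\bZ/2 \]
depends only on the homotopy class of $\phi$. It does not change when $\phi$ is composed with a reflection of $S^3$, since this only reverses the orientation of the circles.

Define $f_i\colon X\to N_i$ to be the projection on $N_i^\circ\times S^1$, and extend it by sending the other piece into the contractible set $D_i$. Define $f_i\colon Y\to N_i$ in the same way, with $f_1$ equal to the projection to $\partial D_0$ on $\partial D_0\times D^2$. In both cases $f_i$ induces the projection of the fundamental group onto $\pi_1(N_i)$.

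Choose an interior point $p_i$ of $N_i^\circ$, with $p_1\notin D_0$. Let $\phi_i$ be the composite of $f_i$ with the degree one map $N_i\to S^3$ that collapses the complement of a small ball about $p_i$. The framed preimage of the image of $p_i$ is $\{p_i\}\times S^1$ with the product framing.

\begin{lem}\label{kappa}
Each of $X$ and $Y$ has a spin structure for which $\kappa(\phi_1)=0$ and $\kappa(\phi_2)=1$. The maps $\phi_1,\phi_2\colon X\to S^3$ induce the same map on $H^3(-;\bZ)$.
\end{lem}

\begin{proof}
Let $x_0\in S^2$ lie on the axis of rotation. The two spin structures on $S^2\times S^1$ are distinguished by the structures they induce on $\{x_0\}\times S^1$ with its product framing. The map $\gamma_1$ fixes this circle and turns its normal plane once, so it interchanges the two structures.

Give $N_1^\circ\times S^1$ the product spin structure in which $S^1$ bounds, and give $N_2^\circ\times S^1$ the product structure in which $S^1$ does not bound. By the preceding paragraph they glue to a spin structure on $X$. This structure extends over $\partial D_0\times D^2$, and so gives one on $Y$. The values of $\kappa$ are now read off from the circles $\{p_i\}\times S^1$.

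In $X$, these two oriented circles represent the same generator of $H_1(X;\bZ)=\bZ$. The last assertion follows by Poincar\'e duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
By Proposition \ref{actions}, it remains to show that $Y$ has no nontrivial smooth circle action. Suppose it has one, which we may assume effective. The orbit space $Q$ of such an action on a closed oriented $4$-manifold is a compact orientable topological $3$-manifold, possibly with boundary \cite{Fintushel}.

We first check that $q\colon Y\to Q$ is an isomorphism on fundamental groups. As $\chi(Y)\neq0$, the action has a fixed point. It therefore lifts to a circle action on the universal cover $\widetilde Y$ that commutes with $F$ \cite[\S I.9]{Bredon}. The quotient of a simply connected manifold by a circle action is simply connected \cite[Corollary II.6.3]{Bredon}. The group $F$ acts properly on $\widetilde Y/S^1$, and hence freely, since it is torsion free. Thus $\pi_1(Q)=F$.

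Since $N_i$ is aspherical, $f_i$ is homotopic to $\bar f_i\circ q$ for some $\bar f_i\colon Q\to N_i$. Hence $\phi_i\simeq\bar\phi_i\circ q$, where $\bar\phi_i\colon Q\to S^3$ is the composite of $\bar f_i$ with the collapse map.

If $Q$ has nonempty boundary, it is homotopy equivalent to a $2$-complex. Then $\bar\phi_2$ is null-homotopic, which contradicts $\kappa(\phi_2)=1$.

Suppose that $Q$ is closed. We use the prime decomposition of $3$-manifolds \cite{Hempel} and the uniqueness of the decomposition of $F$ into freely indecomposable factors. Together they show that $Q=Q_1\#Q_2$, where $Q_i$ is aspherical and $\pi_1(Q_i)$ is conjugate to $\pi_1(N_i)$ in $F$. So $\bar f_i$ is homotopic to the collapse $Q\to Q_i$ followed by a homotopy equivalence, and has degree $\pm1$. By Hopf's theorem, $\bar\phi_1$ and $\bar\phi_2$ are homotopic up to a reflection of $S^3$. This gives $\kappa(\phi_1)=\kappa(\phi_2)$, again a contradiction.
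\end{proof}

\section{On the Euler class of an involution}

For continuous actions on a manifold that is only homotopy equivalent to $X$, we use a cohomological argument. It also shows that the circle is already obstructed by its element of order two.

\begin{prop}\label{involution}
Let $Z$ be a closed topological manifold homotopy equivalent to $X$. Then $Z$ has no nontrivial continuous involution that is homotopic to the identity.
\end{prop}

\begin{proof}[Proof of Theorem \ref{free}]
The first part is contained in Proposition \ref{actions}. A nontrivial circle action on $Z$ becomes effective after dividing by its finite kernel. The element $-1$ is then a nontrivial involution homotopic to the identity, which contradicts Proposition \ref{involution}.
\end{proof}

The following standard fact is the conflict between the Euler class and dimension mentioned in the introduction. We write $G=\bZ/2$, and use \v Cech cohomology, since fixed sets of continuous actions may be wild.

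\begin{lem}\label{euler}
Let $G$ act nontrivially on a closed connected $4$-manifold $Z$. Then the orbit map $q\colon Z\to Z/G$ induces the zero map on $H^4(-;\bF_2)$.
\end{lem}

\begin{proof}
All coefficients are $\bF_2$. Let $Z_G=Z\times_G\mathrm{E}G$, and let $t\in H^1(\mathrm{B}G)$ be the Euler class of the sign representation. Suppose $\bar w\in H^4(Z/G)$ has $q^*\bar w\neq0$, and let $w$ be its pullback to $Z_G$. Integration along the fiber of $Z_G\to\mathrm{B}G$ sends $t^kw$ to $t^k$. So $t^kw\neq0$ for all $k$.

On the other hand, the fixed set $C$ is a proper closed subset of $Z$, so $H^4(C)\cong H_0(Z,Z\setminus C)=0$. Thus $\bar w$ lifts to $H^4(Z/G,C)$, and $w$ lifts to $H^4(Z_G,C_G)$. By \cite[Proposition VII.1.1]{Bredon},
\[ H^*(Z_G,C_G)\cong H^*(Z/G,C)\cong H^*_c\big((Z\setminus C)/G\big). \]
This vanishes above degree four, because $(Z\setminus C)/G$ is a $4$-manifold. Hence $t^kw=0$ for all $k\geq1$, a contradiction.
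\end{proof}

\begin{proof}[Proof of Proposition \ref{involution}]
Fix a homotopy equivalence $h\colon Z\to X$, and use it to identify $\pi=\pi_1(Z)$ with $F\times\bZ$. Suppose that $G$ acts on $Z$ through a nontrivial involution homotopic to the identity. Let $\hat\pi$ be the group of all lifts of elements of $G$ to the universal cover $\widetilde Z$. It acts properly on $\widetilde Z$ and contains $\pi$ with index two.

Every element of $\hat\pi$ acts on $\pi$ by an inner automorphism. Since $F$ has trivial center, this defines a homomorphism $\hat\pi\to\mathrm{Inn}(\pi)=F$ extending the projection of $\pi$. Its kernel $A$ centralizes $\pi$ and contains the factor $\bZ$ with index two. Therefore
\[ \hat\pi=F\times A,\qquad\text{with } A\cong\bZ\times\bZ/2 \text{ or } A\cong\bZ. \]
In each case we will find a class in $H^4(Z/G;\bF_2)$ with nonzero pullback to $Z$, contradicting Lemma \ref{euler}. The first case is an argument of the kind used by Conner and Raymond \cite{CR}.

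{\bf Case 1: $A\cong\bZ\times\bZ/2$.}
The projection of $\pi$ onto $\Lambda=\pi_1(N_1)\times\bZ$ extends to a homomorphism $\rho\colon\hat\pi\to\Lambda$. The group $\Lambda$ acts properly on $\widetilde Z/\ker\rho$ with quotient $Z/G$. It acts freely because it is torsion free. The resulting covering is classified by a map
\[ Z/G\to\mathrm{B}\Lambda=N_1\times S^1. \]
The composite of this map with $q$ induces the projection $\pi\to\Lambda$, so it is homotopic to $(f_1,\theta)\circ h$. But $(f_1,\theta)\colon X\to N_1\times S^1$ has degree one. The top class of $N_1\times S^1$ therefore pulls back to the required class.

{\bf Case 2: $A\cong\bZ$.}
Now $\hat\pi$ is torsion free, so $G$ acts freely. The quotient $Q=Z/G$ is a closed manifold with fundamental group $F\times A$. It is orientable, since the involution is homotopic to the identity. Hence
\[ H^3(Q;\bZ)\cong H_1(Q;\bZ)\cong\bZ. \]
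By the transfer, the kernel of $q^*$ is annihilated by $2$. So $q^*$ is injective on this group.

The projections $\pi\to\pi_1(N_i)$ extend to $\pi_1(Q)$, and $N_i$ is aspherical. So there are maps $\bar\phi_i\colon Q\to S^3$ with $\bar\phi_i\circ q\simeq\phi_i\circ h$. By Lemma \ref{kappa} and the injectivity of $q^*$, the maps $\bar\phi_1$ and $\bar\phi_2$ agree on $H^3(-;\bZ)$.

Consider the Postnikov stage $S^3\to S^3[4]$. It is the total space of a principal fibration
\[ K(\bF_2,4)\to S^3[4]\to K(\bZ,3). \]
As maps to $S^3[4]$, the two maps $\bar\phi_i$ differ by the action of a class $d\in H^4(Q;\bF_2)$. By naturality, the maps $\phi_i\circ h$ differ by the action of $q^*d$.

If $q^*d=0$, then $\phi_1$ and $\phi_2$ are homotopic as maps to $S^3[4]$. Since $X$ has dimension four, they are then homotopic as maps to $S^3$. This is impossible, as $\kappa(\phi_1)\neq\kappa(\phi_2)$. So $d$ is the required class.
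\end{proof}

\section{Finite order diffeomorphisms of spin manifolds}

The manifold $X$ is a bundle over the circle whose monodromy has order two. To prove Theorem \ref{spin}, we replace it with a $2$-torsion bundle over a simply connected base.

Let $K=S^2\cup_2e^3$ be the Moore space, and let $w$ be the nonzero element of $H^2(K;\bF_2)$. When we speak of smooth maps and bundles, we replace $K$ with an open subset of a Euclidean space that deformation retracts onto it.

\begin{prop}\label{bundle}
There is a smooth fiber bundle $E\to K$ whose fiber $P$ is a closed $7$-connected $16$-manifold with $\hat A(P)\neq0$, and whose vertical tangent bundle $T_v$ has $w_2(T_v)$ equal to the pullback of $w$.
\end{prop}

The symmetries will come from the following lemma.

\begin{lem}\label{descent}
Let a finite group $G$ of odd order act smoothly on a closed manifold $B$, with every element homotopic to the identity. Then every map $\psi\colon B\to K$ is homotopic to a smooth $G$-invariant map.
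\end{lem}

\begin{proof}
Choose a sufficiently fine equivariant triangulation of $B$, so that the cochains of $B/G$ are the invariant cochains of $B$. For any finite abelian $2$-group $A$, averaging over $G$ gives
\[ H^*(B/G;A)\cong H^*(B;A)^G=H^*(B;A). \]
The space $K$ is simply connected, and its homotopy groups are finite $2$-groups by Serre's theorem. So there is no obstruction to extending $\psi$ over the mapping cylinder of $B\to B/G$. Thus $\psi$ is homotopic to an invariant map. To make that map smooth, approximate it closely by a smooth map and average over $G$ in the ambient Euclidean space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spin}]
Let $B=\CP^2\#9\overline{\CP}{}^2$. It has signature $-8$, so its $\hat A$-number is $1$. It has an effective smooth action of $T^2$, obtained by blowing up $\CP^2$ nine times at fixed points. The same smooth manifold carries an elliptic fibration $B\to S^2$ whose fiber is an anticanonical curve. The composite $\psi\colon B\to S^2\subset K$ therefore satisfies $\psi^*w=w_2(B)$.

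Let $M$ be the total space of $\psi^*E$. It is a closed simply connected $20$-manifold. Its tangent bundle is the sum of the pullbacks of $TB$ and $T_v$. Both summands are orientable, and their second Stiefel--Whitney classes agree. Hence $M$ is spin.

The integral of the total class $\hat A(T_v)$ along the fiber lies in $H^*(K;\bQ)=\bQ$, so it equals the number $\hat A(P)$. It follows that
\[ \hat A(M)=\hat A(B)\hat A(P)\neq0. \]
By the theorem of Atiyah and Hirzebruch, $M$ has no nontrivial smooth circle action.

For odd $n$, apply Lemma \ref{descent} to $G=\bZ/n\times\bZ/n\subset T^2$. We get a smooth invariant map $\psi'$ homotopic to $\psi$. The total space of $(\psi')^*E$ is diffeomorphic to $M$. It is a submanifold of $B\times E$, and $G$ acts on it effectively through the first factor.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bundle}]
We carry out Milnor's plumbing construction \cite{Milnor} in a family over $K$. The generator of $\pi_2(\mathrm{BSO}(3))=\bZ/2$ extends over $K$, giving an oriented rank $3$ bundle $V\to K$ with $w_2(V)=w$. Since $H^*(\mathrm{BSO}(5);\bQ)=\bQ[p_1,p_2]$, there is an oriented rank $5$ bundle $\xi\to S^8$ with $a=p_2(\xi)[S^8]\neq0$. We write $D(-)$ and $S(-)$ for disc and sphere bundles.

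{\bf Step 1: plumbing.}
Let $s$ be the section of the $S^8$-bundle $S(V\oplus\bR^6)\to K$ given by the last coordinate vector. Collapsing $s(K)$ gives the Thom space of $V\oplus\bR^5$. Apart from the base point, it has one cell in each of the dimensions $8$, $10$ and $11$. The groups $\pi_9(S^8)$ and $\pi_{10}(S^8)$ have order two, and a degree two self-map of $S^8$ acts on them by multiplication by two. So there is a map
\[ g\colon S(V\oplus\bR^6)\to S^8 \]
which is constant near $s(K)$ and has degree $4$ on each fiber.

Consider the two rank $8$ vector bundles
\[ \xi\oplus V\to S^8\times K,\qquad g^*(\xi\oplus\bR^3)\to S(V\oplus\bR^6). \]
Over a neighborhood of $\{\mathrm{pt}\}\times K$, the first disc bundle is $D^8\times D(V\oplus\bR^5)$. Over a neighborhood of $s(K)$, the second is $D(V\oplus\bR^5)\times D^8$. Identify these two pieces by interchanging the factors, and round the corners. The result is a smooth bundle $W\to K$.

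Its fiber $W_0$ is a plumbing of two $D^8$-bundles over $S^8$, each with Euler number zero. So $W_0\simeq S^8\vee S^8$, its intersection form is hyperbolic, and $\partial W_0$ is a homotopy $15$-sphere. The class $p_2(W_0)$ takes the values $a$ and $\pm4a$ on the two core spheres.

{\bf Step 2: closing up.}
Choose a unit vector of $\xi$ over a point outside the plumbing region. It gives a section of $\partial W\to K$, along which the vertical tangent bundle of $\partial W$ is $U=V\oplus\bR^{12}$. A tubular neighborhood of this section is a copy of $D(U)$. Let $\Delta\to K$ be the complement of its interior in $\partial W$. The fibers of $\Delta$ are compact and contractible, and $\partial\Delta=S(U)$.

Two bundles with these properties can be added. Choose two small disjoint copies of $D(U)$ inside $D(U)$, centered on a line in $\bR^{12}$, and replace them with the two given bundles. The bundle $D(U)$ is a unit for this addition.

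\begin{claim*}
For some $k\geq1$, the $k$-fold sum of $\Delta$ is isomorphic to $D(U)$ relative to the boundary.
\end{claim*}

\begin{proof}[Proof of the claim]
For $x\in K$, let
\[ \mathcal D_x=\coprod_C\mathrm{B}\Diff(C\text{ rel }\partial) \]
be the moduli space of compact contractible smooth manifolds $C$ with boundary $S(U_x)$. These spaces form a bundle over $K$, and bundles such as $\Delta$ are classified by homotopy classes of its sections.

Addition makes each $\mathcal D_x$ an $H$-space, so it induces the usual addition on the homotopy groups at the unit. The monoid $\pi_0(\mathcal D_x)$ is the group of homotopy $15$-spheres, which is finite \cite{KM}. After passing to a multiple of $\Delta$, we may therefore assume that its section agrees with the unit section over the $0$-cell of $K$.

The obstruction to a homotopy between the two sections over the $2$-cell lies in $H^2(K;\pi_2\mathcal D_x)$. When it vanishes, the obstruction over the $3$-cell lies in $H^3(K;\pi_3\mathcal D_x)$. These obstructions are additive in the section, and both groups are annihilated by $2$. Doubling twice more gives a section homotopic to the unit.
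\end{proof}

Attach $k$ copies of $W$ to $D(U\oplus\bR)$, along $k$ small copies of $D(U)$ placed in this way inside a hemisphere of $S(U\oplus\bR)$. By the claim, the fiberwise boundary of the result is isomorphic to $S(U\oplus\bR)$. We cap it off with another copy of $D(U\oplus\bR)$ to obtain $E\to K$. Its fiber $P$ is the boundary connected sum of $k$ copies of $W_0$, capped with a disc. In particular $P$ is closed and $7$-connected.

{\bf Step 3: characteristic classes.}
Along the zero section of the cap, $T_v$ is $U\oplus\bR$, whose second Stiefel--Whitney class is $w$. Since $P$ is $7$-connected, restriction to this section is an isomorphism on $H^2(-;\bF_2)$. So $w_2(T_v)$ is the pullback of $w$.

The intersection form of $P$ is a sum of $k$ hyperbolic planes, with the same values of $p_2$ on each. Thus $P$ has signature zero and $p_2^2[P]=\pm8ka^2\neq0$. As $p_1=p_3=0$, the signature theorem and the formula for the $\hat A$-genus \cite{Hirzebruch} read
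\[ \frac{381p_4-19p_2^2}{14175}[P]=0,\qquad \hat A(P)=\frac{208p_2^2-192p_4}{464486400}[P]. \]
Since $208\cdot381\neq192\cdot19$, we conclude that $\hat A(P)\neq0$.
\end{proof}

\begin{rem}
The product $M^r$ is simply connected and spin, with $\hat A(M^r)\neq0$. It has effective smooth actions of $(\bZ/n)^{2r}$ for all odd $n$. So the smooth discrete degree of symmetry, in the sense of \cite{Survey}, can be arbitrarily large for a simply connected manifold with no smooth circle action.
\end{rem}

\subsection*{Discussion: simply connected $4$-manifolds}
The obstructions in Sections 2 and 3 use the fundamental group, and the construction in this section needs a fiber of high dimension. Neither applies to simply connected $4$-manifolds, and we leave this case of Chen's question open.

\begin{problem}
Does Problem \ref{chen} have a positive answer when $X$ is simply connected?
\end{problem}

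All of our examples depend on avoiding the prime $2$, which suggests a second question.

\begin{problem}
If a closed smooth $4$-manifold has an effective smooth action of $\bZ/n$ for every $n$, must it have a nontrivial circle action?
\end{problem}

\end{document}
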